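\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\la{\lambda}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\sN{{\mathfrak S}_N}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Weyl law for the Coxeter--Laplace operator in irreducible
representations of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotics of the least eigenvalue of the periodic
Coxeter--Laplace operator in every irreducible representation of $\sN$
whose Young diagram has $o(N)$ rows. The answer is a closed formula in
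the column lengths, with a uniform error bound. For a Plancherel random
diagram the eigenvalue tends to $\pi^2/6+35/16$, and the corresponding
eigenvector gives rise to the sine process. We also obtain sharp
asymptotics for the Laplacian of the two-dimensional discrete torus.
In particular, the ground energy per site of the $SU(n)$ Heisenberg
antiferromagnet on the square lattice is $-2+2\pi/n+o(1/n)$.
The proofs do not use the Bethe ansatz.
\end{abstract}

\section{Introduction}

\subsection{General setting}
A graph $G$ with $N$ vertices determines the element
$L_G=\sum_{\{x,y\}\in G}(1-(x,y))$ of the group algebra of $\sN$.
Denote by $E_G(\la)$ its least eigenvalue in the irreducible
representation $\pi_\la$. When $G$ is a cycle, $L_G$ is the
{\it periodic Coxeter--Laplace operator}. Tsilevich and Vershik
\cite{TV} posed the problem of describing its eigenvalues and
eigenvectors in a given representation as $N\to\infty$, and asked for
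an approach within the theory of the symmetric groups. By the
Schur--Weyl duality, the numbers $E_G(\la)$ determine the lowest
energies of the ferromagnetic and antiferromagnetic $SU(n)$ Heisenberg
models on $G$, for all $n$ and in all symmetry sectors.

We solve the problem for the least eigenvalue for all diagrams with
$o(N)$ rows. Transposing the diagram gives the largest eigenvalue for
all diagrams with $o(N)$ columns. Almost all diagrams have both
properties, whether one uses the Plancherel or the uniform measure.
We then pass to the square lattice, where no exact solution is available.

Let us recall what is known. The theorem of Caputo, Liggett, and
Richthammer \cite{CLR} says that the minimum of $E_G(\la)$ over
$\la\ne(N)$ is attained at $(N-1,1)$. Other pairs of diagrams are
compared in \cite{AK}. Recently Alon \cite{Alon} proved that
$E_G(\la)\ge c\,(N-\la_1)E_G((N-1,1))$ for $\la_1\ge N/2$.
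Sharp asymptotics concern special shapes. Hooks reduce to free
fermions, and two-row diagrams with a bounded second row are governed by
spin waves \cite{NSS}. On the cycle, two columns correspond to the
antiferromagnetic chain \cite{YY}. The Bethe ansatz also leads to formulas
for a fixed number of columns \cite{Su75} and for two rows
\cite{Su95,DS}. A typical diagram has about $\sqrt N$ rows and
columns and lies outside all these cases.

\subsection{Main results}
Let $\la$ have $N$ cells, $r$ rows, and columns of lengths
$c_1\ge c_2\ge\ldots$. Let $N_{\rm ev}$ and $N_{\rm odd}$ be the
numbers of cells lying in columns of even and odd length. Put
\beq\label{F}
F(\la)=\frac{\pi^2}{N^2}\bigg(\sum_j\frac{c_j^3-c_j}3+
\frac{N_{\rm ev}N_{\rm odd}}N\bigg).
\eeq
Write $E_d(\la)$ for $E_G(\la)$ when $G$ is the torus $(\Z/M)^d$,
$N=M^d$. Our first main result (Theorem~\ref{th:cycle}) is that,
uniformly in $\la$,
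$$
E_1(\la)=F(\la)\Big(1+O\big((r/N)^{1/3}\big)\Big).
$$
This is a Weyl law: each column behaves as a Fermi sea, so that the
cells of the $i$th row occupy the $i$th one-particle level. The parity
term appears because all columns see a common magnetic flux, which
adjusts itself to minimize the energy. For a Plancherel random diagram,
$E_1(\la)\to\pi^2/6+35/16$. The Fermi seas are also visible in the
eigenvector: the entries of a typical long column form the sine process
(Theorem~\ref{th:sine}).

The second main result (Theorem~\ref{th:torus}) is the two-dimensional law
$$
E_2(\la)\sim\frac{2\pi}N\sum_jc_j^2,
$$
valid if $1\ll r\ll N$ and a positive fraction of the cells lies in columns
of length comparable to $r$. It leads to the asymptotics
$-2+2\pi/n+o(1/n)$ for the ground energy per site of the $SU(n)$
antiferromagnet on $\Z^2$ with the fundamental representation at each
site (Theorem~\ref{th:sun}). Models of this type have been studied by
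saddle-point and numerical methods, in which a Fermi sea competes with
a chiral spin liquid carrying a magnetic field \cite{HG}. Our lower
bound shows that no state beats the Fermi sea at order $1/n$.

The upper bounds come from Alexandrov's inequality for mixed
discriminants (Section~\ref{upper}). The lower bound on the cycle rests
on the Jucys--Murphy elements (Sections~\ref{fermions}
and~\ref{cycle}). In the plane, coherent states reduce the lower bound
to an estimate for magnetic Laplacians
(Sections~\ref{magnetic} and~\ref{torus}).

\subsection{Notation}
The transposed diagram is $\la'$. A {\it tableau} is any bijective
filling of $\la$ by the vertices of the graph. Let $V_\la$ be the span
of the tableaux, where a transposition inside a column changes the
sign. This is the representation induced from the sign character of
$\prod_j{\mathfrak S}_{c_j}$. A vertex lying in the $j$th column is
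said to have {\it color} $j$. Up to signs, $V_\la$ has an orthonormal
basis indexed by the colorings $w$ with $c_j$ vertices of color $j$.
By Young's rule \cite{James}, every constituent $\pi_\mu$ of $V_\la$
satisfies $\mu'\trianglerighteq\la'$, and $\pi_\la$ occurs once. It is
the only constituent shared by $V_\la$ and the permutation module
$M^\la$.

For a one-particle operator $U$, we denote by $\Gamma(U)$ and
$d\Gamma(U)$ its multiplicative and additive extensions to the exterior
algebra. The letter $C$ stands for absolute constants, and always $M\ge3$.

\section{Specht vectors and the upper bound}\label{upper}

For Hermitian $N\times N$ matrices, the {\it mixed discriminant}
$D(A_1,\ldots,A_N)$ is the coefficient of $t_1\cdots t_N$ in
$\det\sum t_xA_x$. It is symmetric, multilinear, and nonnegative on
positive semidefinite matrices. We use two known facts.

(a) If $A_x\ge0$, $\Tr A_x=1$, and $\sum A_x=I$, then $D\ge N!/N^N>0$
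\cite{Gur}.

(b) Let $A_3,\ldots,A_N\ge0$ and $Q(A,B)=D(A,B,A_3,\ldots,A_N)$. Then
$Q(A,B)^2\ge Q(A,A)Q(B,B)$ for $A\ge0$ and Hermitian $B$
\cite{Alex,Gar}.

A standard consequence of (b) is that for $A,B,H\ge0$
\beq\label{reverse}
Q(A,B)\,Q(H,H)\le2\,Q(A,H)\,Q(B,H).
\eeq
Indeed, let $Q(H,H)=1$. By (b), the form $-Q$ is positive semidefinite
on the $Q$-orthogonal complement of $H$. The projections of $A$ and $B$
to this complement have seminorms at most $Q(A,H)$ and $Q(B,H)$, and the
Cauchy--Schwarz inequality gives \eqref{reverse}.

\begin{definition}
Let $f=(f_x)$ be vectors of $\C^r$ indexed by the vertices, and let
$f_x^{(j)}$ consist of the first $c_j$ coordinates of $f_x$. The
{\em Specht vector} of $f$ is
$$
\Psi(f)=\sum_X\prod_j\det\big(f^{(j)}_{X(1,j)},\ldots,
f^{(j)}_{X(c_j,j)}\big)\;X\in V_\la,
$$
where the sum contains one tableau $X$ for each coloring.
\end{definition}

This defines an $\sN$-equivariant map $(\C^r)^{\otimes N}\to V_\la$.
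It vanishes on all weight spaces except that of weight $\la$, which is
$M^\la$. Hence $\Psi(f)\in\pi_\la$. For a diagonal matrix $\Theta$ we have
\beq\label{weight}
\Psi(\Theta f)=\prod_i\Theta_{ii}^{\la_i}\,\Psi(f),
\eeq
and the Cauchy--Binet formula gives
$$
\|\Psi(f)\|^2=D\big(A(f_1),\ldots,A(f_N)\big),\qquad
A(f_x)=\bigoplus_jf_x^{(j)}f_x^{(j)*}.
$$
For plane waves, $\Psi(f)$ is a Gutzwiller-projected Fermi sea, familiar
from the Haldane--Shastry chain \cite{HS}. We estimate its energy
uniformly in $\la$.

\begin{proposition}\label{prop:upper}
Let $k_1,\ldots,k_r\in\frac{2\pi}M\Z^d$ be distinct modulo $2\pi\Z^d$.
For a coordinate vector $e$, let $\si_e^2$ be the variance of the numbers
$k_i\cdot e$ taken with the weights $\la_i/N$. Then
$$
E_d(\la)\le N\sum_e\si_e^2\,
\min\big\{2,\;1+C(\si_e^{1/3}+M^{-1})\big\}.
$$
\end{proposition}

\begin{proof}
Put $u_x=(e^{ik_1\cdot x},\ldots,e^{ik_r\cdot x})$ and $\Psi=\Psi(u)$.
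The matrices $A(u_x)/N$ satisfy the conditions of (a), so $\Psi\ne0$.
Rescale the inner product and $D$ so that $\|\Psi\|=1$. Write
$\Psi[x\!:\!g]$ for the Specht vector in which the argument at $x$ is
replaced by $g$.

Differentiating \eqref{weight}, we get
$\sum_x\Psi[x\!:\!\Theta u_x]=\sum_i\la_i\Theta_{ii}\Psi$. Also by
\eqref{weight}, a translation multiplies $\Psi$ by a phase and permutes
the terms of this sum up to the same phase. Therefore
\beq\label{overlap}
\ip\Psi{\Psi[x\!:\!\Theta u_x]}=\frac1N\sum_i\la_i\Theta_{ii}.
\eeq
By (b), $\|\Psi[x\!:\!u_y]\|\,\|\Psi[y\!:\!u_x]\|\le1$. The reflection
$z\mapsto x+y-z$ followed by complex conjugation exchanges these two
vectors up to a phase. Hence
\beq\label{contract}
\|\Psi[x\!:\!u_y]\|\le1.
\eeq

Fix $e$, write $\si=\si_e$, and let $\bar k$ be the weighted mean of
$k_i\cdot e$. Label the vertices $e,2e,\ldots,be$ by $1,\ldots,b$,
where $2\le b\le M$. Replace the arguments $u_t$ at these vertices by
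$v_t=e^{-it\bar k}u_t$; this changes $\Psi$ only by a phase. From
\eqref{overlap} and \eqref{contract},
\beq\label{one}
\|\Psi[t\!:\!v_t-v_y]\|^2\le\frac2N\sum_i\la_i
\big(1-\cos((t-y)(k_i\cdot e-\bar k))\big)\le(t-y)^2\si^2 .
\eeq
Thus $\|\Psi[t\!:\!g]\|\le2b\si$ for every $t$ and every difference
$g=v_y-v_z$. Let $g'$ be another such difference. Apply
\eqref{reverse} in the arguments $t\ne t'$, with $A=A(g)$, $B=A(g')$, and
$H=A(v_t)+A(v_{t'})$. Here $Q(H,H)\ge2$, while $Q(A,H)$ and $Q(B,H)$ are
at most $8b^2\si^2$. So
\beq\label{two}
\|\Psi[t\!:\!g,\;t'\!:\!g']\|\le8b^2\si^2 .
\eeq

Put $W=\Psi[1\!:\!v_1-v_2]$, so that $\|W\|\le\si$. A Specht vector with
two equal arguments is invariant under their transposition. This applies
to $\Psi-W$, whence
$$
\ip\Psi{(1-(1,2))\Psi}=\|W\|^2-\ip W{(1,2)W}\le2\si^2.
$$
It also applies to $W-\Psi[1\!:\!v_1-v_2,\;y\!:\!v_y-v_z]$ for distinct
$y,z\ge2$, so \eqref{two} gives $\|(y,z)W-W\|\le16b^2\si^2$.
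Now consider the $b$ vectors $W,(1,2)W,\ldots,(1,b)W$. Since
$(1,y)(1,z)=(1,z)(y,z)$ and $(1,z)=(2,z)(1,2)(2,z)$, the inner product of
any two of them differs from $\ip W{(1,2)W}$ by at most $48b^2\si^3$.
The squared norm of their sum is nonnegative, so
$$
-\ip W{(1,2)W}\le\frac{\si^2}{b-1}+48b^2\si^3 .
$$
For $0<\si\le1$ take $b=\min(M,\lceil\si^{-1/3}\rceil+1)$; otherwise the
bound $2\si^2$ suffices. By translation invariance, all edges parallel to
$e$ contribute equally.
\end{proof}

\section{Columns as free fermions}\label{fermions}

In this section and the next one, $d=1$, $s_x=(x,x+1)$, and
$L=\sum_{x\in\Z/N}(1-s_x)$. Let $R\in\sN$ be the rotation
$x\mapsto x+1$; it commutes with $L$.

We use the ``squeezed chain'' representation known from the Hubbard model
\cite{OS}. Fix a color $j$ and put $c=c_j$. Let $V'$ be the module of the
diagram with the $j$th column deleted, and $R'$ the rotation of its $N-c$
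letters. Send a tableau with $j$th column $x_1,\ldots,x_c$ to
$(e_{x_1}\wedge\cdots\wedge e_{x_c})\otimes X'$, where $X'$ is obtained by
renumbering the other entries in increasing order. This is a unitary
isomorphism $V_\la\simeq\Lambda^c\C^N\otimes V'$.

On the eigenspace $R'=e^{-i\theta}$, define $e_x$ for all $x\in\Z$ by
$e_{x+N}=e^{i\theta}e_x$. Let $S$ be the shift $e_x\mapsto e_{x+1}$, let
$t_x$ exchange $e_x$ and $e_{x+1}$, and let $a_x=a_{x,j}$ be the
annihilation operator of $e_x$. Then
\beq\label{dict}
s_x=\Gamma(t_x)\ \text{ if $x$ or $x+1$ has color $j$},\qquad
R=e^{-i\theta}\Gamma(S).
\eeq
To check this, note that the order of the other entries changes only
when one of them passes between $N$ and $1$. Passing from $N$ to $1$
applies $R'$ to $X'$, and passing from $1$ to $N$ applies $R'^{-1}$.

It follows that $(a_x-a_{x+1})^*(a_x-a_{x+1})=1-\Gamma(t_x)$ equals
$1-s_x$ if $x$ or $x+1$ has color $j$, and vanishes otherwise. Put
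$T_j(\psi)=\sum_{x\in\Z/N}\|(a_{x,j}-a_{x+1,j})\psi\|^2$. An edge meets at
most two colors, so
\beq\label{twice}
\sum_jT_j(\psi)\le2\ip\psi{L\psi}.
\eeq
The Laplacian of a path $I$ with $m$ vertices has the eigenvalues
$4\sin^2(\pi i/2m)\ge4i^2/m^2$, $0\le i<m$. Hence, if $\psi$ has exactly
$n\ge1$ particles of color $j$ in $I$, the part $T_I$ of $T_j(\psi)$
corresponding to the edges of $I$ satisfies
\beq\label{pauli}
T_I\ge\frac{4(n-1)^3}{3m^2}\|\psi\|^2 .
\eeq
Applying this to the first column of a diagram $\mu$ with $m$ cells and
$p$ rows, we obtain
\beq\label{path}
E_{\rm path}(\mu)\ge\frac{4(p-1)^3}{3m^2}.
\eeq

We have to remove the factor $2$ from \eqref{twice}. This is possible for
long jumps, because the next estimate is twice as good as the one given by
the triangle inequality.

\begin{proposition}\label{prop:JM}
In every unitary representation of ${\mathfrak S}_{\ell+1}$,
$$
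\|(s_\ell\cdots s_1-1)\psi\|^2\le(\ell+3\ell^{1/3})
\sum_{z=1}^\ell\ip\psi{(1-s_z)\psi}.
$$
\end{proposition}

\begin{proof}
We may assume that the representation is irreducible and its diagram has
$p$ rows. If $(p-1)^3\ge12\ell$, then by \eqref{path} the right-hand side
is at least $4\|\psi\|^2$, and there is nothing to prove. So let
$p-1\le3\ell^{1/3}$. Write
$$
\phi=(s_\ell\cdots s_1-1)\psi=\sum_{z=1}^\ell\phi_z,\qquad
\phi_z=s_\ell\cdots s_{z+1}(s_z-1)\psi .
$$
The vector $\phi_z$ lies in the range of the projection
$\Pi_z=\frac12(1-(z,\ell+1))$. The eigenvalues of the Jucys--Murphy element
$\sum_z(z,\ell+1)$ are contents of cells \cite{OV}, so they are at least
$1-p$. Thus $\sum_z\Pi_z\le(\ell+p-1)/2$, and
$$
\|\phi\|^4=\Big|\sum_z\ip{\Pi_z\phi}{\phi_z}\Big|^2\le
\frac{\ell+p-1}2\,\|\phi\|^2\sum_z\|\phi_z\|^2 .
$$
Finally, $\|\phi_z\|^2=2\ip\psi{(1-s_z)\psi}$.
\end{proof}

\begin{proposition}\label{prop:jumps}
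Let $1\le b\le N/2$ and $S_b=\sum_{\ell=1}^b\ell^2$. For every
$\psi\in V_\la$,
$$
\sum_j\sum_{\ell=1}^b\sum_{x\in\Z/N}\|(a_{x,j}-a_{x+\ell,j})\psi\|^2
\le(1+Cb^{-1/2})\,S_b\,\ip\psi{L\psi}.
$$
\end{proposition}

\begin{proof}
Put $\gamma=s_{x+\ell-1}\cdots s_x$ and $U=t_{x+\ell-1}\cdots t_x$.
Every factor of $\gamma$ moves the particle that started at $x$. Hence
$a_{x+\ell}\gamma=\Gamma(U)a_x$ by \eqref{dict}, that is,
\beq\label{split}
(a_x-a_{x+\ell})\psi=a_{x+\ell}(\gamma-1)\psi+(1-\Gamma(U))a_x\psi .
\eeq
Since $\sum_ja_{y,j}^*a_{y,j}=1$, Proposition~\ref{prop:JM} shows that the
squared norms of the first terms add up to at most
$(1+Cb^{-2/3})S_b\ip\psi{L\psi}$.

For the second terms, fix $j$ and an interval $I$ of $2b$ vertices with
first half $I_0$. We claim that
\beq\label{local}
Z:=\sum_{x\in I_0}\sum_{\ell=1}^b\|(1-\Gamma(U))a_x\psi\|^2\le96b^2T_I .
\eeq
Both sides split according to the number $n$ of particles of color $j$ in
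$I$, so let $n$ be fixed. If $n\le1$, then $Z=0$. If $n\ge2$, then
$n^3\|\psi\|^2\le24b^2T_I$ by \eqref{pauli}. For $n^2>b$ the claim follows
from the trivial bound $Z\le4bn\|\psi\|^2$.

Let $n^2\le b$. Diagonalize $U$ on $I$ and use
$|1-\prod\omega_i|^2\le n\sum|1-\omega_i|^2$ for at most $n$ unimodular
numbers. This shows that $|1-\Gamma(U)|^2\le n\,d\Gamma(|1-U|^2)$ on vectors
with at most $n$ particles in $I$. Here $|1-U|^2$ is the Laplacian of the
cycle $x,x+1,\ldots,x+\ell$. Therefore
$$
\|(1-\Gamma(U))a_x\psi\|^2\le
n\sum_{z=x}^{x+\ell-1}\|a_x(a_z-a_{z+1})\psi\|^2+n\|a_{x+\ell}a_x\psi\|^2 .
$$
Summation gives $Z\le bn^2T_I+n^3\|\psi\|^2\le25b^2T_I$, which proves
\eqref{local}.

Sum \eqref{local} over all $I$ and $j$ and use \eqref{twice}. The squared
norms of the second terms in \eqref{split} then add up to at most
$384b^2\ip\psi{L\psi}$. As $S_b\ge b^3/3$, Minkowski's inequality
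completes the proof.
\end{proof}

It remains to take the flux $\theta$ into account. The eigenvalues of $S$
are $e^{ik}$ with $Nk\equiv\theta\pmod{2\pi}$. Expand a unit vector $\psi$
in eigenvectors of $R'$ and wedge products of eigenvectors of $S$. The
squared moduli of the coefficients define random distinct {\it momenta}
$k_1,\ldots,k_c\in(-\pi,\pi]$ of the color $j$. Denote the corresponding
expectation by $\E_j$.

Let $f_c(P)$ be the minimum of $N^{-2}\sum_{a=1}^c(2\pi n_a-P)^2$ over
distinct integers $n_a$. It is attained at the $c$ integers nearest to
$P/2\pi$. Thus for $|P|\le\pi$,
\beq\label{fc}
N^2f_c(P)=\frac{\pi^2(c^3-c)}3+
\begin{cases}cP^2,&c\text{ odd},\\ c(\pi-|P|)^2,&c\text{ even}.\end{cases}
\eeq
Consequently,
\beq\label{minP}
\sum_jf_{c_j}(P)=F(\la)+\frac1N\Big(|P|-\frac{\pi N_{\rm ev}}N\Big)^2 .
\eeq

\begin{proposition}\label{prop:flux}
Let $R\psi=e^{iP}\psi$, $|P|\le\pi$, and $\varkappa=5r/N$. Then the momenta
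of each color almost surely satisfy
$\sum_a\min(k_a^2,\varkappa^2)\ge f_c(P)$.
\end{proposition}

\begin{proof}
Put $K=\sum_ak_a$. By \eqref{dict}, $\theta\equiv K-P$. So
$k_a-K/N=(2\pi n_a-P)/N$ with distinct integers $n_a$, and
$$
f_c(P)\le\sum_a(k_a-K/N)^2=\sum_ak_a^2-K^2(2N-c)/N^2\le\sum_ak_a^2 .
$$
This settles the case where all $|k_a|\le\varkappa$. Suppose that $t\ge1$
momenta exceed $\varkappa$ in absolute value. The others are $2\pi/N$-separated,
so their squares add up to at least $\pi^2((c-t)^3-(c-t))/3N^2$. By
\eqref{fc}, this is smaller than $f_c(P)$ by at most
$\pi^2(tc^2+c)/N^2\le t\varkappa^2$.
\end{proof}

\section{The Coxeter--Laplace operator in irreducible representations}
\label{cycle}

\begin{theorem}\label{th:cycle}
For every Young diagram $\la$ with $N\ge3$ cells and $r$ rows,
$$
\frac2{\pi^2}F(\la)\le E_1(\la)\le2F(\la)\qquad\text{and}\qquad
|E_1(\la)-F(\la)|\le C\Big(\frac rN\Big)^{1/3}F(\la).
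$$
The largest eigenvalue of $L$ in $\pi_\la$ is $2N-E_1(\la')$.
\end{theorem}

\begin{proof}
The last assertion follows by tensoring with the sign character.

Apply Proposition~\ref{prop:upper} with $k_i=2\pi n_i/N$, where
$(n_i)=(0,1,-1,2,-2,\ldots)$. For $0\le P\le\pi$ we have
$\sum_i\la_i(k_i-P/N)^2=\sum_jf_{c_j}(P)$. So \eqref{minP} shows that
$N\si^2=F(\la)$. Since $\si\le Cr/N$, both upper bounds follow.

Now take a unit vector $\psi\in\pi_\la\subset V_\la$ with
$L\psi=E_1(\la)\psi$ and $R\psi=e^{iP}\psi$. For every $\ell$,
$$
\sum_x\|(a_{x,j}-a_{x+\ell,j})\psi\|^2
=\ip\psi{d\Gamma(2-S^\ell-S^{-\ell})\psi}=\E_j\sum_a2(1-\cos\ell k_a).
$$
Take $\ell=1$ and use $2(1-\cos k)\ge4k^2/\pi^2$. Together with
\eqref{twice}, \eqref{minP}, and Proposition~\ref{prop:flux}, this gives
$2E_1(\la)\ge4F(\la)/\pi^2$.

For the sharp lower bound we may assume that $r/N$ is small. Put
$b=\lfloor(N/r)^{4/5}\rfloor$, so that $b\varkappa\le1$ and $b\le N/2$.
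Consider $h(k)=S_b^{-1}\sum_{\ell\le b}2(1-\cos\ell k)$. We have
$h(k)\ge k^2(1-b^2k^2)$, and $h$ increases on $[0,\pi/b]$. On
$[\pi/b,\pi]$ we have $\sum_{\ell\le b}\cos\ell k\le\pi/2k\le b/2$, whence
$h\ge b^{-2}\ge\varkappa^2$ there. Thus
$h(k)\ge(1-b^2\varkappa^2)\min(k^2,\varkappa^2)$ for $|k|\le\pi$.
Propositions~\ref{prop:flux} and~\ref{prop:jumps} now give
\beq\label{lower}
F(\la)\le\sum_j\E_j\sum_a\min(k_a^2,\varkappa^2)
\le\big(1+C(r/N)^{2/5}\big)E_1(\la),
\eeq
and the theorem follows.
\end{proof}

\medskip\noindent{\bf Example 1.}
For two-row diagrams, $E_1(\la)\sim4\pi^2\la_1\la_2/N^3$ uniformly in
$\la_2$. This is the Bloch wall energy found in \cite{DS}. For a rectangle
with $n$ columns, $1\ll n\ll N$, we get $E_1(\la)\sim\pi^2N/3n^2$, in
agreement with the large-$n$ expansion of the formula of \cite{Su75}.

\medskip\noindent{\bf Example 2.}
Let $\la$ be Plancherel distributed. By \cite{VK,LS}, the diagram
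$\la/\sqrt N$ stays bounded and converges in probability to a region
$\cal D$. In the coordinates $u=x-y$, $v=x+y$, this region is
$$
|u|\le v\le\Omega(u)=\frac2\pi\Big(u\arcsin\frac u2+\sqrt{4-u^2}\Big),
\qquad|u|\le2.
$$
Hence $F(\la)\to\pi^2\iint_{\cal D}y^2\,dx\,dy
=\frac{\pi^2}4\iint_{\cal D}(u^2+v^2)\,dx\,dy$. The substitution
$u=2\sin t$ shows that the integrals of $u^2$ and $v^2$ are $\frac12$ and
$\frac16+\frac{35}{4\pi^2}$. Thus, in probability,
$$
E_1(\la)\longrightarrow\frac{\pi^2}6+\frac{35}{16}=3.8324\ldots
$$

\medskip
We turn to the eigenvector. Recall that the {\it sine process} is the
determinantal point process on $\R$ with kernel
$\sin\pi(s-t)/\pi(s-t)$. This is the kernel of a projection $\Pi$ in
$L^2(\R)$.

\begin{theorem}\label{th:sine}
Let $r/N\to0$ and $\sum_jc_j^3/N\to\infty$. Let
$\psi\in\pi_\la\subset V_\la$ be a unit eigenvector of $R$ with
$L\psi=E_1(\la)\psi$. Choose a coloring $w$ with probability
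$|\psi(w)|^2$, and independently a color $j$ with probability proportional
to $c_j^3$. Then the set $\{c_jx/N:x\in\Z,\ w_{x\bmod N}=j\}$ converges in
distribution to the sine process.
\end{theorem}

\begin{proof}
Put $m_j=(\pi c_j/N)^2$. For $0<\eta\le1/2$, let $\nu_j$ be the expected
number of momenta of color $j$ with $|k_a|>(1+\eta)\pi c_j/N$. The sum of
$(m_j-k^2)_+$ over a grid of step $2\pi/N$ is at most
$\frac23c_jm_j+m_j$. Hence
$$
\E_j\sum_a\min(k_a^2,\varkappa^2)\ge\tfrac13c_jm_j-m_j+2\eta m_j\nu_j .
$$
By \eqref{lower} and Theorem~\ref{th:cycle}, the left-hand sides add up to
$(\frac13+o(1))\sum c_jm_j$. Also,
$\sum c_j^2\le(N\sum c_j^3)^{1/2}=o(\sum c_j^3)$. Therefore, for the random
color $j$, we have $c_j\to\infty$ and $\nu_j/c_j\to0$ in probability, for
every $\eta$. It suffices to treat a deterministic sequence of colors with
these properties.

The numbers $Nk_a/c_j$ are $2\pi/c_j$-separated, so their mean empirical
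distribution tends to the uniform distribution on $[-\pi,\pi]$. By
rotation invariance,
$\ip\psi{a_x^*a_y\psi}=N^{-1}\E_j\sum_ae^{ik_a(x-y)}$. For
$-N/2\le x<N/2$, identify $e_x$ with the normalized indicator of the cell
$[c_jx/N,c_j(x+1)/N)$. Then $\psi$ defines a state on the CAR algebra over
$L^2(\R)$, and its one-particle kernel converges to the sine kernel locally
uniformly. A state whose one-particle operator is a projection $\Pi$ is
unique: it is the Fock state annihilated by $a(f)$ for $\Pi f=0$ and by
$a^*(f)$ for $\Pi f=f$. So our states converge weakly to this state.

Restrict them to a bounded interval $J$. The one-particle operators
converge weakly together with their traces. Hence, for a suitable
finite-dimensional subspace of $L^2(J)$, the expected number of particles
outside it is uniformly small. The density matrices on the Fock space over
$L^2(J)$ are therefore tight, and they converge in trace norm. In
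particular, the expectation of $\Gamma(e^{-f})$, where $f\ge0$ is supported
in $J$, tends to $\det(1-(1-e^{-f})\Pi)$. This expectation is the Laplace
functional of our random set with each point displaced uniformly within
its cell. The length of the cells tends to zero, so the theorem follows.
\end{proof}

\section{An inequality for magnetic Laplacians}\label{magnetic}

In two dimensions the flux is replaced by an arbitrary magnetic field.
We need the Li--Yau inequality \cite{LY} in the presence of such a field.
For a constant field it is due to Erd\H os, Loss, and Vougalter \cite{ELV}.
Since our field is variable, we give a proof.

\begin{proposition}\label{prop:LY}
Let $A$ be a bounded smooth real vector field on $(0,1)^2$, and let
$\phi_1,\ldots,\phi_t\in C_c^\infty((0,1)^2)$ be orthonormal. Then
$\sum_l\|(\nabla-iA)\phi_l\|^2\ge2\pi t^2$.
\end{proposition}

\begin{proof}
Let $X,Y$ be Hermitian $n\times n$ matrices and
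$H(\xi)=(X-\xi_1)^2+(Y-\xi_2)^2$. We first show that for $\tau>0$
\beq\label{matrix}
\int_{\R^2}\Tr(\tau-H(\xi))_+\,d\xi\le\pi n\tau^2/2 .
\eeq
Put $\zeta=\xi_1+i\xi_2$ and $W=X+iY-\zeta$, so that
$H=\frac12(W^*W+WW^*)$. Choose orthonormal bases with $W^*Wu_i=s_iu_i$ and
$WW^*v_i=s_iv_i$, and put $U_{ij}=\ip{u_i}{v_j}$. For $\Phi(s)=s^p$,
$$
\partial_\zeta\partial_{\bar\zeta}\Tr\Phi(W^*W)
=p\sum_{a+b=p-1}\Tr(W^*W)^a(WW^*)^b
=\sum_{i,j}|U_{ij}|^2\,g[s_i,s_j],
$$
where $g(s)=s\Phi'(s)$ and $g[\cdot,\cdot]$ is the divided difference.
By polynomial approximation, the outer terms are equal as distributions
for every $\Phi\in C^2[0,\infty)$. Choose $\Phi$ so that
$g(s)=\int_0^s(\tau-s')_+\,ds'$. For large $|\zeta|$ we then have
$\Tr\Phi(W^*W)=\tau^2\log|\det W|+\rm const$. Green's formula gives
\beq\label{sumrule}
\int_{\R^2}\sum_{i,j}|U_{ij}|^2g[s_i,s_j]\,d\xi=\pi n\tau^2/2 .
\eeq

Put $\beta_i=\tau-s_i$. Considering the possible signs, we find that
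$$
g[s_i,s_j]=\frac{(\beta_i^++\beta_j^+)^2}{2(|\beta_i|+|\beta_j|)},
$$
with $0/0=0$. Let $P$ be an orthogonal projection and
$P_{ij}=\ip{u_i}{Pv_j}$. The matrices $(|P_{ij}|^2)$ and
$(\operatorname{Re}P_{ij}\bar U_{ij})$ both have row sums $\ip{u_i}{Pu_i}$
and column sums $\ip{v_j}{Pv_j}$. Since $\beta=2\beta^+-|\beta|$,
$$
\Tr P(\tau-H)=\sum_{i,j}\Big((\beta_i^++\beta_j^+)
\operatorname{Re}P_{ij}\bar U_{ij}
-\tfrac12(|\beta_i|+|\beta_j|)|P_{ij}|^2\Big).
$$
Completing the square, we bound each term by $|U_{ij}|^2g[s_i,s_j]$.
Maximizing over $P$ and using \eqref{sumrule}, we obtain \eqref{matrix}.

Now let $\Pi_\Lambda$ be the projection in $L^2((0,1)^2)$ onto the span of
$e^{ik\cdot x}$ with $k\in2\pi\Z^2$, $|k|\le\Lambda+\sqrt\Lambda$. Its rank
is $n\sim\Lambda^2/4\pi$. Let $X,Y$ be the compressions of
$-i\partial_1-A_1$ and $-i\partial_2-A_2$ to its range. For
$|\xi|\le\Lambda$, the functions $\Pi_\Lambda(e^{i\xi\cdot x}\phi_l)$ differ
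from $e^{i\xi\cdot x}\phi_l$ by $O(\Lambda^{-2})$ in $H^1$, because
$\hat\phi_l$ decays rapidly. Using them as trial functions, we get
$\Tr(\tau-H(\xi))_+\ge t\tau-T-o(1)$ uniformly in $|\xi|\le\Lambda$, where
$T$ is the sum to be estimated. Integrate over this disc and let
$\Lambda\to\infty$. Then \eqref{matrix} gives $t\tau-T\le\tau^2/8\pi$, and
it remains to put $\tau=4\pi t$.
\end{proof}

\section{The square lattice}\label{torus}

Let $\Box$ be the $m\times m$ grid with free boundary. For an integer
$q\ge1$, put $\varphi_q(c)=\sum_{i=1}^c\min(i-1,q)$ and interpolate linearly
between the integers. This function is convex, and
$\varphi_q(t)\ge t(t-1)/2$ for $0\le t\le q$. In this section, the norm of
an operator is its Hilbert--Schmidt norm.

\begin{proposition}\label{prop:box}
There is an absolute constant $C$ such that for every $q$, all
$m\ge m_0(q)$, and all diagrams $\mu$ with $m^2$ cells,
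$$
E_\Box(\mu)\ge\frac{4\pi}{m^2}\sum_j\varphi_q(\mu'_j)-C\sqrt q .
$$
\end{proposition}

\begin{proof}
Note that $\sum_j\varphi_q(\mu_j')=\sum_i\min(i-1,q)\mu_i\le qm^2$. Arguing
by contradiction, we need only consider a sequence of diagrams with
$m\to\infty$, $E_\Box(\mu)\to E<\infty$, and $\mu_i/m^2\to\alpha_i$ for all
$i$. It suffices to prove that
\beq\label{goal}
\sum_i\alpha_i=1,\qquad E\ge4\pi\sum_i\min(i-1,q)\alpha_i-C\sqrt q .
\eeq
The grid contains a Hamiltonian path, so by \eqref{path} the number $p$ of
rows of $\mu$ is $O(m^{4/3})$. Realize $\pi_\mu$ on the highest vectors of
weight $\mu$ in $(\C^p)^{\otimes\Box}$. Let $\psi$ be a unit vector there
with $L_\Box\psi=E_\Box(\mu)\psi$.

\smallskip
{\it Step 1: a random matrix field.}
We use coherent states, as in \cite{Lieb,Keyl}. Put
$K=\lfloor m^{1/10}\rfloor$ and cut $\Box$ into $K^2$ rectangular blocks with
sides $\lfloor m/K\rfloor$ or $\lceil m/K\rceil$. For a block $B$, the
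Schur--Weyl duality gives
$(\C^p)^{\otimes B}=\bigoplus_\nu W_\nu\otimes\pi_\nu$. Let $v_\nu$ be a unit
highest vector of the $U(p)$-module $W_\nu$. Define
$$
(J_B\phi)(\nu,g)=\sqrt{\dim W_\nu}\,\ip{gv_\nu}\phi\in\pi_\nu,\qquad
\rho_B(\nu,g)=g\diag(\nu)g^*/|B|,
$$
where $g\in U(p)$ and the pairing is taken in $W_\nu$. By Schur
orthogonality, $J_B$ is an isometry into $\bigoplus_\nu L^2(U(p);\pi_\nu)$.
The matrix $\rho_B$ is positive semidefinite and has trace $1$.

Let $Y$ run over an orthonormal basis of the Hermitian $p\times p$ matrices,
and let $Y_B=|B|^{-1}\sum_{x\in B}Y_x$. The formula for the Casimir
eigenvalue gives
\beq\label{casimir}
\sum_Y\big\|\big(Y_B-\Tr(Y\diag\nu)/|B|\big)v_\nu\big\|^2
=\frac1{|B|^2}\sum_{a<a'}(\nu_a-\nu_{a'})\le\frac p{|B|}.
\eeq
Such sums do not depend on the basis. So at the point $(\nu,g)$ we may
replace $Y$ by $gYg^*$, and Schur orthogonality yields
\beq\label{measure}
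\sum_Y\|J_BY_B\phi-\Tr(Y\rho_B)J_B\phi\|^2\le\eps^2\|\phi\|^2,
\eeq
where $\eps=\max_B(p/|B|)^{1/2}=O(m^{-7/30})$.

Put $J=\bigotimes_BJ_B$. The pointwise squared norm of $J\psi$ is a
probability density, which makes the $\rho_B$ random matrices. Put
$D(x,y)=\ip\psi{(1-(x,y))\psi}$ and $D(x,x)=0$. We have
$\sum_YY_xY_y=(x,y)$ for $x\ne y$, and $\sum_YY_x^2=p$. Hence
\eqref{measure} implies that for any blocks $B,B'$
\beq\label{pair}
\E(1-\Tr\rho_B\rho_{B'})=\frac1{|B||B'|}\sum_{x\in B,\,y\in B'}D(x,y)+O(\eps).
\eeq
Identify the vertices with the cells of side $1/m$ in $[0,1]^2$, and let
$\rho(z)=\rho_B$ on the cells of $B$. Average the error terms of
\eqref{measure} over the blocks, and apply \eqref{casimir} to the whole grid
and its highest vector $\psi$. This gives
\beq\label{mean}
\E\,\Big\|\int\rho-\diag(\mu)/m^2\Big\|^2\le4\eps^2 .
\eeq

\smallskip
{\it Step 2: its Dirichlet integral.}
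For $a,b>0$, in the group algebra of ${\mathfrak S}_3$,
$$
\frac{1-(1,3)}{a+b}\le\frac{1-(1,2)}a+\frac{1-(2,3)}b .
$$
This simplest case of the octopus inequality \cite{CLR} is clear in the sign
representation, and in $\C^3$ it is the Cauchy--Schwarz inequality. It shows
that $\sqrt D$ satisfies the triangle inequality. By induction, it also
shows that $D(x,y)$ is at most $\ell$ times the sum of $D$ over the edges of
any path of length $\ell$ from $x$ to $y$.

Use paths consisting of a horizontal and a vertical segment. Inside a block
they have length $O(m/K)$, and each edge serves a fraction $O(K/m)$ of the
pairs. So the mean of $D$ over $B\times B$ is at most $C\ip\psi{L_B\psi}$.
Let $[z]$ be the vertex containing $z$, and $\hat z$ a uniform vertex of its
block. It follows that the mean of $\int D([z],\hat z)\,dz$ is $O(K^{-2})$.

Put $h=\lfloor m^{19/20}\rfloor/m$, so that $K^{-1}=o(h)$ and $\eps=o(h^2)$.
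Let $E_e$ be the sum of $D$ over the edges parallel to $e$. The same path
bound gives $\int D([z],[z+he])\,dz\le h^2E_e$, and
$\int D([z],[z+y])\,dz=O(h^2)$ for $y\in[-h,h]^2$. Here all integrals are
taken over the set where the integrand is defined. By \eqref{pair} and
Minkowski's inequality, the quantity
$\Delta(y)=\E\int(1-\Tr\rho(z)\rho(z+y))\,dz$ satisfies
\beq\label{Delta}
\Delta(he)\le h^2(E_e+o(1)),\qquad\Delta(y)=O(h^2)\quad\text{on }[-h,h]^2.
\eeq

Let $\tilde\rho(z)$ be the mean of $\rho$ over $z+[0,h]^2$, for
$z\in[0,1-h]^2$. The derivative $\partial_e\tilde\rho$ is a mean of the
quotients $(\rho(\cdot+he)-\rho)/h$, and
$\frac12\|\rho-\rho'\|^2\le1-\Tr\rho\rho'$ for density matrices. So
\eqref{Delta} gives
$$
\E\,\frac12\int\|\nabla\tilde\rho\|^2\le E+o(1),\qquad
\E\int(1-\Tr\tilde\rho^2)\to0 .
$$
Let $Z=\int(1-\Tr\tilde\rho^2)+\|\int\rho-\diag(\mu)/m^2\|$. By
\eqref{mean}, $\E Z\le\eta$ for some positive $\eta\to0$. For each $m$, fix
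an outcome at which $\frac12\int\|\nabla\tilde\rho\|^2+Z/\sqrt\eta$ does not
exceed its mean. Then $Z\to0$ and
$\frac12\int\|\nabla\tilde\rho\|^2\le E+o(1)$.

\smallskip
{\it Step 3: the limit.}
Regard all matrices as operators in $\ell^2$. As $\mu_i/m^2\le1/i$, we have
$\int\rho\to\diag(\alpha)$ in norm. Let $\Theta$ be the integral of
$\tilde\rho$ over a fixed square, so that $0\le\Theta\le\int\rho$. Let $Q_t$
be the projection onto the coordinates with indices greater than $t$. Since
$\Tr\Theta\le1$, the number $\|Q_t\Theta\|^2$ is at most the largest
eigenvalue of $Q_t\Theta Q_t$, which is at most $1/t+o(1)$. So the integrals
of $\tilde\rho$ over each fixed square form a precompact sequence.

By the Poincar\'e inequality on small squares, a subsequence of $\tilde\rho$
converges in $L^2_{\rm loc}$ to a field $P$. We have $P\ge0$, $\Tr P\le1$,
and $\Tr P^2=1$ almost everywhere. Thus $P(z)$ is a projection of rank one,
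and
$$
\int P=\diag(\alpha),\qquad\frac12\int\|\nabla P\|^2\le E .
$$
In particular, $\sum\alpha_i=1$.

\smallskip
{\it Step 4: the magnetic field.}
Choose $\chi\in C_c^\infty((0,1)^2)$ with $0\le\chi\le1$,
$\int(1-\chi^2)\le C/\sqrt q$, and $\int|\nabla\chi|^2\le C\sqrt q$. Let
$g_1\ge g_2\ge\ldots$ be the eigenvalues of $\int\chi^2P$. We claim that
\beq\label{classical}
\int|\nabla\chi|^2+\frac12\int\chi^2\|\nabla P\|^2
\ge4\pi\sum_l\min(l-1,q)\,g_l .
\eeq

First let $P$ be smooth on a square containing the support of $\chi$. Write
$P=vv^*$ with a smooth unit vector $v$, and put
$A=-i\ip v{\nabla v}$. Then $(\nabla-iA)v$ is orthogonal to $v$ and has
squared length $\frac12\|\nabla P\|^2$. So the left-hand side of
\eqref{classical} equals $\int|(\nabla-iA)(\chi v)|^2$. In an eigenbasis of
$\int\chi^2P$, the nonzero coordinates of $\chi v$ are $\sqrt{g_l}\,\phi_l$
with orthonormal $\phi_l\in C_c^\infty$. Proposition~\ref{prop:LY} and
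summation by parts give
$\sum g_l\|(\nabla-iA)\phi_l\|^2\ge2\pi\sum(2l-1)g_l$, which implies
\eqref{classical}.

A general $P$ is approximated as in \cite{SU}. In dimension two, the mean
square oscillation of $P$ on a disc is bounded by a constant times its
Dirichlet integral on that disc. Hence the mollifications of $P$ are
uniformly close to rank one projections on compact sets. Their top spectral
projections $P'$ are smooth and converge to $P$ in $L^2_{\rm loc}$. Passing
to $P'$ multiplies the norm of the gradient by at most $1+o(1)$, because the
spectral gap tends to $1$. Since $P'-P$ has rank at most two,
$\int\chi^2P'\to\int\chi^2P$ in trace norm. So \eqref{classical} passes to
the limit.

Finally, $g_l\le\alpha_l$ by the minimax principle, and
$\sum(\alpha_l-g_l)=\int(1-\chi^2)\le C/\sqrt q$. Thus \eqref{classical}
implies \eqref{goal}.
\end{proof}

\begin{theorem}\label{th:torus}
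Fix $\delta>0$. Consider diagrams $\la$ with $N=M^2$ cells and $r$ rows such
that $r\to\infty$, $r/N\to0$, and $\sum_jc_j^2\ge\delta rN$. Then
$$
E_2(\la)=(1+o(1))\,\frac{2\pi}N\sum_jc_j^2 .
$$
\end{theorem}

\begin{proof}
List the points $k_i$ of $\frac{2\pi}M\Z^2$ in order of increasing length.
Then $|k_i|^2=4\pi(i+O(\sqrt i))/N$, and $|k_r|\to0$.
Proposition~\ref{prop:upper} gives
$E_2(\la)\le(1+o(1))\sum_i\la_i|k_i|^2$. We have
$\sum_ii\la_i=\frac12(\sum_jc_j^2+N)\gg N$ and
$\sum_i\sqrt i\,\la_i\le(N\sum_ii\la_i)^{1/2}$. This proves the upper bound.

For the lower bound, fix $q$ and put $m=\lfloor\sqrt{qN/r}\rfloor$. Then
$m\to\infty$ and $m/M\to0$. Place the grid $\Box$ in the torus. Let
$\psi\in\pi_\la\subset V_\la$ be a unit eigenvector for $E_2(\la)$ that is
also an eigenvector of the translations. Then
$E_2(\la)\ge Nm^{-2}\ip\psi{L_\Box\psi}$.

Decompose $V_\la$ according to the numbers $b_j$ of vertices of color $j$
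in $\Box$. Each summand is invariant under the permutations of $\Box$, and
contains only those $\pi_\mu$ for which $\mu'$ majorizes $(b_j)$. For such
$\mu$, convexity gives $\sum\varphi_q(\mu_j')\ge\sum\varphi_q(b_j)$. The mean
of $b_j$ in the state $\psi$ is $t_j=c_jm^2/N\le q$. By
Proposition~\ref{prop:box} and Jensen's inequality,
$$
\ip\psi{L_\Box\psi}\ge\frac{2\pi}{m^2}\sum_jt_j(t_j-1)-C\sqrt q
=\frac{2\pi m^2}{N^2}\sum_jc_j^2-2\pi-C\sqrt q .
$$
Therefore
$$
E_2(\la)\ge\frac{2\pi}N\sum_jc_j^2-\frac{Cr}{\sqrt q}
\ge\Big(2\pi-\frac C{\delta\sqrt q}\Big)\frac1N\sum_jc_j^2 ,
$$
and $q$ is arbitrary.
\end{proof}

\medskip\noindent{\bf Example 3.}
In the notation of Example~2, $\iint_{\cal D}y\,dx\,dy=128/27\pi^2$. So for
a Plancherel random diagram $E_2(\la)/\sqrt N\to512/27\pi$ in probability.

\medskip
The Hamiltonian of the $SU(n)$ Heisenberg antiferromagnet on $(\Z/M)^2$ is
the sum of the transpositions $(x,y)$ over all edges, acting in
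$(\C^n)^{\otimes N}$. Let $\epsilon_n$ be its ground energy per site in the
limit $M\to\infty$. The limit exists by the usual subadditivity argument.

\begin{theorem}\label{th:sun}
As $n\to\infty$, we have $\epsilon_n=-2+2\pi/n+o(1/n)$.
\end{theorem}

\begin{proof}
By the Schur--Weyl duality and tensoring with the sign character,
$\epsilon_n+2$ is the limit of $N^{-1}\min E_2(\la)$, where the minimum is
over the diagrams with at most $n$ columns.

Let $n$ divide $M$, and apply Proposition~\ref{prop:upper} to the rectangle
with $n$ columns. As $M\to\infty$, the points $k_i$ nearest to the origin
fill the disc $|k|^2\le4\pi/n$. The mean of $|k|^2$ over this disc is
$2\pi/n$. Hence $\epsilon_n+2\le(1+Cn^{-1/6})\,2\pi/n$.

Conversely, fix $q$ and put $m=\lfloor\sqrt{qn}\rfloor$, $t=m^2/n$. The sum of
all translates of $L_\Box$ is at most $m^2$ times the Laplacian of the torus.
So $\epsilon_n+2\ge m^{-2}\min E_\Box(\mu)$, where $\mu$ has at most $n$
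columns. For such $\mu$ we have $\sum_j\varphi_q(\mu_j')\ge n\varphi_q(t)$.
For large $n$, Proposition~\ref{prop:box} gives
$$
n(\epsilon_n+2)\ge\frac{2\pi(t-1)-C\sqrt q}t .
$$
Let $n\to\infty$, so that $t\to q$, and then let $q\to\infty$.
\end{proof}

Two cases are left outside these results. If a column has length comparable
to $N$, Theorem~\ref{th:cycle} gives $E_1(\la)$ only up to a constant factor.
The columns then interact at the leading order, and our method does not
recover the constant $2\log2$ discussed in \cite{TV}. For $d\ge3$,
Proposition~\ref{prop:upper} still gives the Fermi sea upper bound, but the
proof of Proposition~\ref{prop:LY} uses the complex structure of the plane.
We do not know whether a magnetic field can lower the leading term there.

\end{document}
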